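\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Int}{int}
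\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title{On the Volume of Fano Varieties with Large Seshadri Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhuang proved that complex Fano $n$-folds whose anticanonical Seshadri constant is at least $n-1+\delta$ at some nonsingular point have bounded volume, no matter how singular they are. He predicted the same in characteristic $p>0$ and established it for threefolds with $p>5$. We confirm this prediction in every dimension and every characteristic. We also find the best possible bound, which is new even over $\bC$: it is $(n+1)^n$ if $\delta>2/5$, and $d(n-1+2/d)^n$ with $d=\lfloor2/\delta\rfloor$ if $\delta\leq2/5$. The only extremal varieties are $\bP^n$ and cones over rational normal curves. The proof uses the trace of Frobenius to show that a Newton--Okounkov body of $-K_X$ either has no interior lattice point or is a translate of the polar of a lattice polytope.
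\end{abstract}

\maketitle

\section{Introduction}
The base field $k$ is algebraically closed of arbitrary characteristic, and $n\geq2$.

A Fano variety is a normal projective variety $X$ such that $-K_X$ is $\bQ$-Cartier and ample. No further condition is put on the singularities. Suppose that $\dim X=n$, and let $\pi$ be the blowup of a nonsingular point $x\in X$, with exceptional divisor $E$. The Seshadri constant of $-K_X$ at $x$ is
\[\eps(-K_X,x):=\sup\{t\geq0 : -\pi^*K_X-tE \text{ is nef}\}.\]
It bounds the volume from below, since $(-K_X)^n\geq\eps(-K_X,x)^n$. This paper is about the expectation that a large Seshadri constant also bounds the volume from above.

\begin{conjecture}[{Zhuang, \cite[Section 1]{Z:p}}]\label{conj:Z}
Fix $n$ and $\delta>0$. In characteristic $p>0$, possibly apart from a few small primes, the Fano $n$-folds with $\eps(-K_X,x)>n-1+\delta$ at some nonsingular point have bounded volume $(-K_X)^n$.
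\end{conjecture}

Over $\bC$, the inequality $\eps(-K_X,x)>n$ characterizes $\bP^n$. This is due to Bauer--Szemberg \cite{BS} for manifolds, to Liu--Zhuang \cite{LZ} for klt varieties, and to Zhuang \cite{Z:0} in general. The last paper also proves the complex version of Conjecture \ref{conj:Z}, by means of the Koll\'ar--Shokurov connectedness theorem. In positive characteristic, the characterization of $\bP^n$ was obtained in \cite{Z:p}, after a partial result of Murayama \cite{Mu}. The connectedness theorem, however, is not available there. Using the minimal model program for threefolds, Zhuang proved the conjecture for $n=3$ and $p>5$ \cite[Theorem 1.7]{Z:p}. To our knowledge, no case with $n\geq4$ was known.

These arguments do not determine the best constant, so the following problem is of interest in characteristic zero as well.

\begin{problem}\label{prob:opt}
What is the largest volume of a Fano $n$-fold with $\eps(-K_X,x)\geq n-1+\delta$, and which varieties attain it?
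\end{problem}

We prove Conjecture \ref{conj:Z} without excluding any prime, and we solve Problem \ref{prob:opt} for all $n$ and $\delta$. The answer is modeled on one family of varieties.

\begin{example}\label{eg:cone}
For an integer $d\geq1$, let $X_d:=\bP(1,1,d,\dots,d)$, of dimension $n$. Then $X_1=\bP^n$, and $\cO(d)$ embeds $X_d$ as a cone over the rational normal curve of degree $d$. This cone is covered by lines, so $\cO(d)$ has Seshadri constant $1$ at each nonsingular point $x$. As $\cO(-K_{X_d})=\cO((n-1)d+2)$, we get
\[\eps(-K_{X_d},x)=n-1+\frac2d,\qquad (-K_{X_d})^n=V_n(d):=d\Big(n-1+\frac2d\Big)^n.\]
Letting $d\to\infty$ shows that $\delta$ cannot be dropped from Conjecture \ref{conj:Z}.
\end{example}

\begin{definition}
For $0<\delta\leq2$, set $M(n,\delta):=\max\{V_n(d): d\in\bZ,\ 1\leq d\leq2/\delta\}$.
\end{definition}

By Lemma \ref{lem:V}, this number is
\[M(n,\delta)=\begin{cases}(n+1)^n&\text{if }\delta>2/5,\\ V_n(\lfloor2/\delta\rfloor)&\text{if }\delta\leq2/5.\end{cases}\]
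Our bound holds even if $-K_X$ is neither ample nor $\bQ$-Cartier. In that generality, $\eps$ denotes the moving Seshadri constant, see Subsection \ref{subsec:ses}.

\begin{theorem}\label{thm:main}
Let $X$ be a normal projective variety of dimension $n$ and let $0<\delta\leq2$. If $\eps(-K_X,x)\geq n-1+\delta$ at some nonsingular point $x\in X$, then
\[\vol(-K_X)\leq M(n,\delta).\]
\end{theorem}

By Example \ref{eg:cone}, the bound is attained for every $n$ and $\delta$. There are no other extremal Fano varieties.

\begin{theorem}\label{thm:equality}
In Theorem \ref{thm:main}, suppose that $X$ is Fano and $(-K_X)^n=M(n,\delta)$. Then one of the following holds:
\begin{enumerate}[$(1)$]
\item $\delta\leq2/5$ and $X\cong\bP(1,1,d,\dots,d)$ with $d=\lfloor2/\delta\rfloor$,
\item $\delta>2/5$ and $X\cong\bP^n$, or
\item $n=2$, $2/5<\delta\leq1/2$, and $X\cong\bP(1,1,4)$.
\end{enumerate}
\end{theorem}

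The next consequence extends \cite[Corollary 1.8]{Z:p}, which treats $n=3$ and $p>5$.

\begin{corollary}\label{cor:bir}
Let $X$ be a Fano $n$-fold with $\eps(-K_X,x)\geq n-1+\delta$ at some nonsingular point, where $0<\delta\leq2$. Then $|-3K_X|$ maps $X$ birationally onto a variety of degree at most $3^nM(n,\delta)$. In particular, for fixed $n$ and $\delta$ these varieties are birationally bounded.
\end{corollary}

These results come from a property of anticanonical Newton--Okounkov bodies that does not involve Seshadri constants. A system of local parameters at a nonsingular point and a monomial order determine a valuation $v$. For a Weil divisor $D$, we write $v(D)\subseteq\bN^n$ for the set of values of its nonzero sections and $\Delta(D)\subseteq\bR^n$ for the associated body, see Subsection \ref{subsec:NO}. Put $\one:=(1,\dots,1)$.

\begin{theorem}\label{thm:body}
Let $X$ be a normal projective variety with $-K_X$ big, and let $P=\Delta(-K_X)$ be defined by any such valuation. If $P$ has an interior lattice point, then
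\begin{enumerate}[$(1)$]
\item this point is $\one$,
\item $v(-mK_X)=mP\cap\bZ^n$ for every $m\geq0$, and
\item $P-\one$ is the polar of a lattice polytope.
\end{enumerate}
\end{theorem}

It follows that a large volume forces finite generation, although neither a minimal model program nor a restriction on the singularities is at our disposal.

\begin{corollary}\label{cor:fg}
In Theorem \ref{thm:main}, if $\vol(-K_X)>(n-1+\delta)^n/\delta$, then the ring $\bigoplus_{m\geq0}H^0(X,-mK_X)$ is finitely generated.
\end{corollary}

\subsubsection*{Notations}
We write $\bN=\bZ_{\geq0}$, $e_1,\dots,e_n$ for the standard basis of $\bZ^n$, and $|u|=\sum_iu_i$. The standard simplex is $\Sigma=\{u\in\bR^n_{\geq0}:|u|\leq1\}$, and $\Vol$ is $n!$ times the Lebesgue measure, so that $\Vol(\Sigma)=1$.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}
Put $\lambda=n-1+\delta$. For a monomial order that refines the degree, the hypothesis gives $\lambda\Sigma\subseteq P$, and we have to bound $\Vol(P)=\vol(-K_X)$.

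The main step is Proposition \ref{prop:key}: each interior lattice point $w$ of $\Delta(D-K_X)$ produces a section of $D$ with value $w-\one$. In characteristic $p$ this section is a Frobenius trace, and characteristic zero follows by reduction modulo $p$. Taking $D=0$ shows that $\one$ is the only possible interior lattice point of $P$. If it is not interior, a separating hyperplane gives $\Vol(P)\leq\lambda^n/\delta$, which is better than needed. If it is interior, taking $D=-mK_X$ for all $m$ shows that the gauge function of $P-\one$ is integral on $\bZ^n$. Apart from one degenerate case, $P$ then lies in the anticanonical simplex of a weighted projective space, and an inequality between the weights finishes the proof.

Several ingredients have a history. Musta\c{t}\u{a} and Schwede \cite{MS} used the trace to turn jets into sections of adjoint bundles, and their method was developed in \cite{Mu, Z:p}. The role of initial monomials in Frobenius splitting appears in Knutson's work \cite{Kn}. The relation between interior lattice points and adjoint forms is classical in toric geometry \cite{Kh:genus}. The link between Seshadri constants and simplices in infinitesimal bodies is due to K\"uronya and Lozovanu \cite{KL}. The passage from integral gauge functions to polytopes is Thurston's \cite{Th}.

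\subsection{Further discussion}
Other sharp volume bounds assume that the singularities are mild or that the tangent sheaf is controlled. Over $\bC$, Jiang \cite{J} showed that $M(2,\epsilon)$ is the optimal bound for $\epsilon$-lc weak del Pezzo surfaces, and Bie--Du--Yu \cite{BDY} found the optimal power of $\epsilon$ in every dimension. Lyu--Zhang \cite{LyZ} and Bie--Yu \cite{BY} bound the volume by the slopes of $T_X$. None of these results is used here.

Zhuang also expects two further results of \cite{Z:0} to hold in characteristic $p$: rational connectedness when $\eps(-K_X,x)>n-1$, and birational boundedness under the weaker hypothesis $\eps(-K_X,x)\geq n-1$. We do not prove these.

\subsubsection*{Structure of the paper}
Section \ref{sec:pre} collects what we need on Seshadri constants, Newton--Okounkov bodies, and the trace map. Section \ref{sec:lattice} proves Theorem \ref{thm:body}. Section \ref{sec:bound} proves Theorem \ref{thm:main} and the two corollaries. Section \ref{sec:class} proves Theorem \ref{thm:equality}.

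\section{Preliminaries}\label{sec:pre}
From now on, $X$ is a normal projective variety of dimension $n$ and $x\in X$ is a nonsingular point. Divisors are integral Weil divisors, and $H^0(D):=H^0(X,\cO_X(D))$. The volume of $D$ is $\vol(D)=\limsup_m n!\,h^0(mD)/m^n$, and $D$ is \emph{big} if $\vol(D)>0$.

\subsection{Seshadri constants}\label{subsec:ses}
\begin{definition}
A divisor $D$ \emph{separates $s$-jets} at $x$ if the map $H^0(D)\to\cO_X(D)\otimes\cO_X/\fm_x^{s+1}$ is onto. Let $s(D,x)\geq-1$ be the largest such $s$. The \emph{moving Seshadri constant} of $D$ at $x$ is $\eps(D,x):=\sup_{m\geq1}s(mD,x)/m$.
\end{definition}

Separating $s$-jets is an open condition on the nonsingular locus, and $\eps(D,x)>0$ implies that $D$ is big. If $D$ is $\bQ$-Cartier and ample, then $\eps(D,x)$ is the usual Seshadri constant, see \cite[Theorem 5.1.17]{Laz} and \cite{MS, Z:p}. In this case, intersecting on the blowup of $x$ gives
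\begin{equation}\label{eq:deg}
D^{n-1}\cdot A\geq\eps(D,x)^{n-1}\quad\text{for every prime divisor }A\ni x.
\end{equation}
The following result is needed only for case (2) of Theorem \ref{thm:equality}.

\begin{theorem}[{\cite{Z:0}, \cite[Theorems 1.2 and 1.3]{Z:p}}]\label{thm:Pn}
A Fano $n$-fold with $\eps(-K_X,x)>n$ at some nonsingular point is isomorphic to $\bP^n$.
\end{theorem}

\subsection{Newton--Okounkov bodies}\label{subsec:NO}
Fix a regular system of parameters $x_1,\dots,x_n\in\cO_{X,x}$. A \emph{monomial order} is a total order $\prec$ on $\bZ^n$, compatible with addition, such that $0\prec e_i$ for all $i$. It well-orders $\bN^n$. We say that it \emph{refines the degree} if $|u|<|u'|$ implies $u\prec u'$. For $0\neq f=\sum c_ux^u\in k[[x_1,\dots,x_n]]$, put
\[v(f):=\min\nolimits_\prec\{u:c_u\neq0\}.\]
This is a valuation. If the order refines the degree, then $|v(f)|=\mult_xf$.

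Unless it is given as an effective divisor, we represent a divisor class by a divisor $D$ whose support avoids $x$, so that $H^0(D)\subseteq\cO_{X,x}$. For $K_X$ we take the divisor of $dx:=dx_1\wedge\dots\wedge dx_n$. The set $v(D):=v(H^0(D)\setminus\{0\})$ depends only on the class of $D$. Subtracting leading terms shows that $H^0(D)$ has a basis with distinct values, so $\#v(D)=h^0(D)$.

\begin{definition}
For a big divisor $L$, let $\Gamma(L):=\{(u,m):m\geq0,\ u\in v(mL)\}\subseteq\bN^{n+1}$. The \emph{Newton--Okounkov body} $\Delta(L)\subseteq\bR_{\geq0}^n$ is the closed convex hull of $\bigcup_{m\geq1}\frac1mv(mL)$.
\end{definition}

Note that $\Delta(jL)=j\Delta(L)$ for $j\geq1$.

\begin{lemma}\label{lem:NO}
Let $L$ be a big divisor.
\begin{enumerate}[$(1)$]
\item The semigroup $\Gamma(L)$ generates the group $\bZ^{n+1}$, and $H^0(K_X+mL)\neq0$ for some $m>0$.
\item $\Delta(L)$ is compact and $\Vol(\Delta(L))=\vol(L)$.
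\item If the order refines the degree and $\eps(L,x)\geq\lambda>0$, then $\lambda\Sigma\subseteq\Delta(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an effective divisor $B$ avoiding $x$ that dominates $-L$, $-K_X$, and the polar divisors of the $x_i$. By Kodaira's lemma there are $m>0$ and $0\neq f\in H^0(mL-B)$. Then $f$ and all $x_if$ lie in $H^0(mL)$, while $f$ also lies in $H^0((m+1)L)$ and in $H^0(K_X+mL)$. This proves (1). Given (1) and $\#v(mL)=h^0(mL)=O(m^n)$, part (2) is the growth theorem for semigroups \cite[Section 1]{KK}, see also \cite[Section 2]{LM}. For (3), suppose that $mL$ separates $s$-jets and that $u\in\bN^n$ has $|u|\leq s$. A section congruent to $x^u$ modulo $\fm_x^{s+1}$ has value $u$. Hence $\frac sm\Sigma\subseteq\Delta(L)$, and we take the supremum.
\end{proof}

\begin{lemma}[{Khovanskii, \cite{Kh:sums}, \cite[Section 1]{KK}}]\label{lem:Kh}
Let $\Gamma\subseteq\bZ^{n+1}$ be a finitely generated semigroup that generates $\bZ^{n+1}$ as a group, and let $C$ be the real cone it spans. Then $(\gamma+C)\cap\bZ^{n+1}\subseteq\Gamma$ for some $\gamma\in\Gamma$.
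\end{lemma}

\subsection{The trace of Frobenius}
Suppose that $\operatorname{char}k=p>0$ and let $q=p^e$. On the nonsingular locus of $X$, the iterated Cartier operator is a map $F^e_*\omega\to\omega$, see \cite[Section 1.3]{BK}. We twist it by a divisor $L$ and take global sections. Since $X$ is normal, this gives an additive map
\[\Tr^e:H^0(K_X+qL)\longrightarrow H^0(K_X+L).\]
In local parameters at any nonsingular point, and after trivializing $L$ there, it is given by
\begin{equation}\label{eq:trace}
\Tr^e\Big(\sum_{a\in\bN^n}c_ax^a\,dx\Big)=\sum_{u\in\bN^n}\big(c_{q(u+\one)-\one}\big)^{1/q}\,x^u\,dx.
\end{equation}

\section{Lattice points of the anticanonical body}\label{sec:lattice}
In this section the monomial order is arbitrary.

\subsection{Sections from interior lattice points}
\begin{proposition}\label{prop:key}
Let $D$ be a divisor such that $L:=D-K_X$ is big, and let $u\in\bZ^n$. If $u+\one\in\Int\Delta(L)$, then $u\in v(D)$.
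\end{proposition}
\begin{proof}
Interior points of $\Delta(L)$ have positive coordinates, so $u\in\bN^n$.

{\bf Step 1.} \emph{There are nonzero sections $f_0\in H^0(K_X+m_0L)$ and $f_i\in H^0(m_iL)$, $1\leq i\leq N$, with the following property. For every integer $q\gg0$, some product $\sigma_q=f_0\prod_{i\geq1}f_i^{k_i}$ with $k_i\in\bN$ and $m_0+\sum k_im_i=q$ satisfies}
\[v(\sigma_q)=q(u+\one)-\one.\]

Take $f_0$ from Lemma \ref{lem:NO}(1). The point $u+\one$ is interior to the convex hull of finitely many points $v(f_i)/m_i$. By the same lemma, after adding finitely many sections we may assume that the vectors $(v(f_i),m_i)$, $i\geq1$, generate the group $\bZ^{n+1}$. Let $\Gamma$ be the semigroup they generate, and take $C$ and $\gamma$ as in Lemma \ref{lem:Kh}. As $(u+\one,1)$ is interior to $C$, the lattice point
\[q\,(u+\one,1)-(\one+v(f_0),m_0)\]
lies in $\gamma+C$ for $q\gg0$. It therefore lies in $\Gamma$, as required.

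{\bf Step 2.} \emph{The proposition holds if $\operatorname{char}k=p>0$.}

Take $q=p^e\gg0$ and put $f:=\Tr^e(\sigma_q)\in H^0(K_X+L)=H^0(D)$. By \eqref{eq:trace}, the monomial $x^u$ occurs in $f$. If $x^{u'}$ occurs in $f$, then $x^{q(u'+\one)-\one}$ occurs in $\sigma_q$. Hence $q(u'+\one)-\one\succeq v(\sigma_q)$, which means $u'\succeq u$. Thus $v(f)=u$.

{\bf Step 3.} \emph{The proposition holds if $\operatorname{char}k=0$.}

Choose a basis $g_1,\dots,g_l$ of $H^0(D)$, possibly empty, with distinct values. Spread out $X$, $x$, the parameters, the divisors $K_X$ and $D$, and the sections $f_i$ and $g_j$ over a finitely generated $\bZ$-algebra $R\subseteq k$. After localizing $R$, we may assume the following:
\begin{itemize}
\item the geometric fibres $X_s$ are normal varieties, nonsingular at $x_s$, with local parameters $x_1,\dots,x_n$;
\item the divisors and sections specialize to the corresponding objects on $X_s$, and the model of $\cO_X(D)$ restricts to $\cO_{X_s}(D_s)$;
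\item the $g_j$ specialize to a basis of $H^0(X_s,D_s)$, by generic base change;
\item the expansions of the $f_i$ and $g_j$ lie in $R[[x_1,\dots,x_n]]$, and their leading coefficients are units of $R$.
\end{itemize}
Let $X_s$ be a geometric fibre of positive characteristic. By the last condition, the $f_i$ and $g_j$ keep their values on $X_s$. In particular $v(D_s)=v(D)$, and the conclusion of Step 1 holds on $X_s$. Step 2 used nothing else, so $u\in v(D_s)=v(D)$.
\end{proof}

\subsection{Integrality}
The next lemma is a version of \cite[Theorem 2]{Th} that does not require symmetry.

\begin{lemma}\label{lem:gauge}
Let $g:\bR^n\to\bR$ be convex and positively homogeneous, with $g(\bZ^n)\subseteq\bZ$. For every $w\in\bZ^n$ there is $\nu\in\bZ^n$ such that $\langle\nu,\cdot\rangle\leq g$ and $\langle\nu,w\rangle=g(w)$.
\end{lemma}
\begin{proof}
For $t\geq0$, the function $t\mapsto g(u+tw)-tg(w)$ is non-increasing and bounded below by $-g(-u)$. Let $g_w(u)$ be its limit as $t\to\infty$. Then $g_w$ is convex, positively homogeneous, integral on $\bZ^n$, and at most $g$. It is linear along $w$, in the sense that $g_w(u+tw)=g_w(u)+tg(w)$ for all $t\in\bR$. If $g$ is already linear along some vector, then so is $g_w$, with the same slope. Applying this operation successively for $w,e_1,\dots,e_n$ gives the required linear form.
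\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:body}]
Let $w$ be an interior lattice point of $P$. Proposition \ref{prop:key} with $D=0$ shows that $w-\one$ is the value of a nonzero element of $H^0(X,\cO_X)=k$. Thus $w=\one$, which is (1).

If $u\in mP\cap\bZ^n$, then $u+\one\in\Int((m+1)P)$. Proposition \ref{prop:key} with $D=-mK_X$ gives $u\in v(-mK_X)$. The opposite inclusion holds by definition, so (2) follows.

For (3), put $Q:=P-\one$ and $g(u):=\min\{t\geq0:u\in tQ\}$. Let $u\in\bZ^n$ and $m:=\lfloor g(u)\rfloor$. Then $u\in\Int((m+1)Q)$, that is,
\[(u+m\one)+\one\in\Int((m+1)P).\]
By Proposition \ref{prop:key}, $u+m\one\in v(-mK_X)\subseteq mP$. Hence $u\in mQ$, so $g(u)=m$ is an integer. The set $S$ of all $\nu\in\bZ^n$ with $\langle\nu,\cdot\rangle\leq g$ is finite. By Lemma \ref{lem:gauge}, we have $g=\max_{\nu\in S}\langle\nu,\cdot\rangle$ on $\bZ^n$, and hence on $\bR^n$. Therefore
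\begin{equation}\label{eq:facets}
P=\{u\in\bR^n:\langle\nu,u\rangle\leq1+|\nu|\text{ for all }\nu\in S\},
\end{equation}
which is (3).
\end{proof}

\section{\texorpdfstring{$\eps>n-1$}{Seshadri constant above n-1}: The volume bound}\label{sec:bound}
We will repeatedly use the inequality
\begin{equation}\label{eq:W}
\prod_i(1-t_i)\geq1-\sum_it_i\qquad(0\leq t_i<1),
\end{equation}
which is strict as soon as two of the $t_i$ are nonzero.

\subsection{Two numerical lemmas}
\begin{lemma}\label{lem:V}
The function $V_n(t)=t(n-1+2/t)^n$ is strictly increasing for $t\geq2$. Moreover $V_n(4)\leq V_n(1)<V_n(5)$, and $V_n(4)=V_n(1)$ only for $n=2$.
\end{lemma}
\begin{proof}
The derivative of $\log V_n$ is $\frac{(n-1)(t-2)}{t((n-1)t+2)}$. We have $V_2(4)=V_2(1)=9$ and $V_3(4)=125/2<64=V_3(1)$. For the rest we use $\frac{2(a-b)}{a+b}<\log\frac ab<\frac{a-b}{\sqrt{ab}}$, valid for $a>b>0$. If $n\geq4$, then
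\[n\log\frac{n+1}{n-1/2}>\frac{6n}{4n+1}\geq\frac{24}{17}>\log4.\]
If $n\geq2$, then $(n+1)(n-3/5)>n^2$, so $n\log\frac{n+1}{n-3/5}<\frac85<\log5$.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $\nu\in\bZ^n$, $h:=1+|\nu|$, and $d:=\max_i\nu_i$. Assume that $d\geq1$ and $h\geq(n-1+\delta)d$. Then one of the following holds:
\begin{enumerate}[$(1)$]
\item $\nu=d(\one-e_j)$ for some $j$;
\item all $\nu_i$ are positive and $h^n/\prod_i\nu_i\leq M(n,\delta)$.
\end{enumerate}
If equality holds in $(2)$, then $\nu=(d,\dots,d,1)$ up to order, $d\leq2/\delta$, and $V_n(d)=M(n,\delta)$.
\end{lemma}
\begin{proof}
The integer $r:=h-(n-1)d$ satisfies $r\geq\delta d>0$. The integers $b_i:=d-\nu_i\geq0$ satisfy
\[\sum_ib_i=d+1-r\leq d.\]
If $\nu_j\leq0$ for some $j$, then $b_j=d$ and all other $b_i$ vanish, which is (1). So assume that $b_i\leq d-1$ for all $i$. Put
\[U:=\prod_i\frac d{\nu_i},\qquad c:=\Big\lfloor\frac{2d}r\Big\rfloor.\]
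Since $\delta d\leq r\leq d+1$, we have $1\leq c\leq2/\delta$. We claim that $U\leq c$.

{\bf Case ($r\geq2$):} By \eqref{eq:W}, $U\leq d/(r-1)\leq l:=\lceil d/(r-1)\rceil$. If $l=1$, we are done. If $l\geq2$, then $d\geq(l-1)(r-1)+1$ gives $2d-lr\geq(l-2)(r-2)\geq0$. Hence $l\leq c$.

{\bf Case ($r=1$):} Now $\sum b_i=d$, so some $b=b_j$ satisfies $1\leq b\leq d-1$. Applying \eqref{eq:W} to the indices other than $j$, we get $U^{-1}\geq(1-\frac bd)\frac bd\geq\frac{d-1}{d^2}$. Hence $U\leq\frac{d^2}{d-1}\leq2d=c$.

This proves the claim. As $r/d\leq2/c$, it follows that
\[\frac{h^n}{\prod_i\nu_i}=U\Big(n-1+\frac rd\Big)^n\leq V_n(c)\leq M(n,\delta).\]

Suppose that equality holds throughout. Then $U=c=2d/r$ and $V_n(c)=M(n,\delta)$. If $r=1$, then $d=2$ and $c=4$. In this case $\nu$ has two entries equal to $1$ and at least one equal to $2$, so $n\geq3$. Lemma \ref{lem:V} then gives $V_n(4)<V_n(1)\leq M(n,\delta)$, a contradiction. Thus $r\geq2$, and $2d/r=U\leq d/(r-1)$ forces $r=2$ and $c=d$. Equality holds in \eqref{eq:W}, so at most one $b_i$ is nonzero. Since $\sum b_i=d-1$, we get $\nu=(d,\dots,d,1)$ up to order.
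\end{proof}

\subsection{The bound}
For an integer $d\geq1$, let
\[P_d:=\{u\in\bR^n_{\geq0}:d(u_1+\dots+u_{n-1})+u_n\leq(n-1)d+2\}\]
be the anticanonical simplex of $X_d$. We state the bound for an arbitrary monomial order, because Section \ref{sec:class} uses one that does not refine the degree.

\begin{proposition}\label{prop:bound}
Let $0<\delta\leq2$ and $\lambda=n-1+\delta$. Suppose that $-K_X$ is big and that $P=\Delta(-K_X)$ contains $\lambda\Sigma$.
\begin{enumerate}[$(1)$]
\item If $\one\notin\Int P$, then $\Vol(P)\leq\lambda^n/\delta<M(n,\delta)$.
\item If $\one\in\Int P$, then $\Vol(P)\leq M(n,\delta)$. If equality holds, then up to a permutation of the coordinates $P=P_d$, where $d\leq2/\delta$ and $V_n(d)=M(n,\delta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) There is $0\neq a\in\bR^n$ such that $\langle a,u\rangle\leq|a|$ for all $u\in P$, where $|a|=\sum a_i$. Evaluating at $0$ and at $\lambda e_i$ gives $|a|\geq0$ and $\lambda a_i\leq|a|$. If $|a|=0$, these inequalities force $a=0$. So we may rescale to $|a|=\lambda$. Then $a_i\leq1$ and $\sum(1-a_i)=1-\delta$. It follows that $\delta\leq1$ and $a_i\geq\delta$, and \eqref{eq:W} gives $\prod a_i\geq\delta$. As $P$ lies in the simplex $\{u\in\bR^n_{\geq0}:\langle a,u\rangle\leq\lambda\}$, we obtain
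\[\Vol(P)\leq\frac{\lambda^n}{\prod_ia_i}\leq\frac{\lambda^n}\delta.\]
The integer $c=\lfloor2/\delta\rfloor$ satisfies $c>2/\delta-1\geq1/\delta$ and $2/c\geq\delta$. Hence $\lambda^n/\delta<V_n(c)\leq M(n,\delta)$.

(2) By Theorem \ref{thm:body}, $P$ has the form \eqref{eq:facets}. If $\nu\in S$ has a positive entry, then it satisfies the hypotheses of Lemma \ref{lem:weights}, because all $\lambda e_i$ lie in $P$. Suppose that some such $\nu$ falls under case (2) of that lemma. Then $P$ is contained in the simplex $\{u\in\bR^n_{\geq0}:\langle\nu,u\rangle\leq h\}$, whose volume is $h^n/\prod\nu_i\leq M(n,\delta)$. If $\Vol(P)=M(n,\delta)$, then $P$ is this simplex, and the lemma identifies it with $P_d$.

Otherwise, every $\nu\in S$ with a positive entry has the form $d(\one-e_j)$, and its inequality gives $\sum_{i\neq j}u_i\leq n-1+1/d\leq n$ on $P$. Since $P$ is bounded, there is such a $\nu$, say with $\nu_j=0$. For the same reason, some $\nu'\in S$ has $\nu'_j>0$, and then $\nu'_{j'}=0$ for some $j'\neq j$. Thus
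\[P\subseteq\Big\{u\in\bR^n_{\geq0}:\max(u_j,u_{j'})+\sum_{i\neq j,j'}u_i\leq n\Big\}.\]
The hyperplane $u_j=u_{j'}$ cuts this set into two simplices of volume $n^n$. So $\Vol(P)\leq2n^n<(n+1)^n\leq M(n,\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The divisor $-K_X$ is big since $\eps(-K_X,x)>0$. Choose an order that refines the degree. By Lemma \ref{lem:NO}, $P$ contains $\lambda\Sigma$ and $\Vol(P)=\vol(-K_X)$. Now apply Proposition \ref{prop:bound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fg}]
With the same order, Proposition \ref{prop:bound}(1) shows that $\one\in\Int P$. By Theorem \ref{thm:body}, $\Gamma(-K_X)$ is the set of lattice points of a rational polyhedral cone, so it is finitely generated. Choose sections whose values and degrees generate it. Their products of degree $m$ realize every element of $v(-mK_X)$, and therefore span $H^0(-mK_X)$.
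\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bir}]
The nonsingular points at which $\eps(-K_X,\cdot)>n-1$ form a nonempty open set $X^\circ$. Let $x\neq y$ be any two points of $X^\circ$, and define $P$ at $x$ by an order that refines the degree. Since $n\leq2(n-1)$ and $n+1\leq4(n-1)$, the point $\one$ is interior to $2P$, and the points $\one$ and $\one+e_i$ are interior to $4P$. By Proposition \ref{prop:key}, there is $\eta\in H^0(-K_X)$ with $\eta(x)\neq0$, and $-3K_X$ separates $1$-jets at $x$.

Next we separate $x$ from $y$. On the blowup of $y$, the divisor $-\pi^*K_X-tE$ is ample for some rational $t>n-1$. Hence there are $m>0$ and $\theta\in H^0(-mK_X)$ with $\theta(x)\neq0$ and $\mult_y\theta\geq m(n-1)+1$. Step 1 of Proposition \ref{prop:key}, applied to $L=-2K_X$ and $u=0$, gives sections $\sigma_q\in H^0(K_X-2qK_X)$ of value $(q-1)\one$. Write $2q=am+b$ with $0\leq b<m$. For $q\gg0$, the section
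\[\sigma_q\theta^a\eta^b\in H^0(K_X-4qK_X)\]
has value $(q-1)\one$ at $x$, and its multiplicity at $y$ is at least $(2q-m)(n-1+1/m)>n(q-1)$. In characteristic $p$, take $q=p^e$. By \eqref{eq:trace} at both points, the trace of this section is a section of $-3K_X$ that vanishes at $y$ but not at $x$. Since $y$ is not a base point, the evaluation of $H^0(-3K_X)$ at $\{x,y\}$ has rank two. In characteristic zero, we spread out as in Step 3 of Proposition \ref{prop:key}, including $y$, $\theta$, and $\eta$. The evaluation has rank two on a fibre of positive characteristic, and hence on $X$.

Thus $|-3K_X|$ is injective and unramified on $X^\circ$, so it is birational onto its image. The degree of the image is at most $\vol(-3K_X)\leq3^nM(n,\delta)$. Projective varieties of fixed dimension and bounded degree form a bounded family, which gives the last assertion.
\end{proof}

\section{\texorpdfstring{$(-K_X)^n=M(n,\delta)$}{Maximal volume}: The classification}\label{sec:class}
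In this section $X$ is a Fano variety as in Theorem \ref{thm:equality}. We know that its body is one of the simplices $P_d$, and we have to recover $X$ from this. The idea is to find the pencil of rulings of the cone, and then to apply Proposition \ref{prop:bound} a second time with a valuation adapted to that pencil.

\begin{proof}[Proof of Theorem \ref{thm:equality}]
Define $P$ at $x$ by an order that refines the degree. By Proposition \ref{prop:bound}, after renumbering the parameters we have $P=P_d$, where $d\leq2/\delta$ and $V_n(d)=M(n,\delta)$. By Lemma \ref{lem:V}, the possible values of $d$ are those in the statement. In particular $d=1$ or $d\geq4$, and at most one value $d\geq4$ is possible. It suffices to prove that $X\cong X_d$.

Put $h:=(n-1)d+2$ and $\nu:=(d,\dots,d,1)$. By Theorem \ref{thm:body},
\begin{equation}\label{eq:values}
v(-mK_X)=\{u\in\bN^n:\langle\nu,u\rangle\leq mh\}\qquad(m\geq0).
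\end{equation}
For $m=d$, this set contains every $u\in\bN^n$ with $|u|\leq h$. So $-dK_X$ separates $h$-jets at $x$. If $d=1$, then $\eps(-K_X,x)\geq n+1$, and $X\cong\bP^n$ by Theorem \ref{thm:Pn}. From now on we assume $d\geq4$.

{\bf Step 1.} \emph{There are $s_0\in H^0(-K_X)$ and $t\in k(X)$ with $dt\neq0$, such that the member $S_0\in|-K_X|$ defined by $s_0$ and the polar divisor $\Lambda$ of $t$ satisfy $S_0\geq(h-n)\Lambda$.}

By \eqref{eq:values}, there are $s_0,s_1\in H^0(-K_X)$ with values $he_n$ and $(h-1)e_n$. Put $t:=s_1/s_0$ and $j:=(d-1)h$. For $m\geq d$, consider
\[W_m:=\{f\in H^0(-mK_X):\mult_xf\geq mh-j\}.\]
Its dimension is the number of $u\in v(-mK_X)$ with $|u|\geq mh-j$. Write $u=(u',u_n)$ and $a:=mh-\langle\nu,u\rangle$. The conditions on $u$ become
\[(u',a)\in\bN^{n-1}\times\bN,\qquad a+(d-1)|u'|\leq j.\]
Indeed, the remaining condition $u_n\geq0$ follows from these, since
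\[u_n=mh-a-d|u'|\geq mh-\tfrac d{d-1}j=(m-d)h.\]
Thus $\dim W_m$ is independent of $m\geq d$, and the inclusion $s_0W_m\subseteq W_{m+1}$ is an equality. Now $j\geq d$ and $s_1^j\in W_j=s_0^{j-d}W_d$. Hence $t^js_0^d\in H^0(-dK_X)$, which means that
\[S_0\geq\frac{(d-1)h}d\,\Lambda\geq(h-n)\Lambda.\]
Comparing multiplicities at $x$ in the first inequality gives $\mult_x\Lambda\leq d/(d-1)<2$. As $t$ has order $-1$ at $x$, it follows that $\mult_x\Lambda=1$ and that $1/t$ is a local equation of $\Lambda$ at $x$. In particular $dt\neq0$.

{\bf Step 2.} \emph{There is a prime divisor $A$ with $-K_X\sim hA$.}

Choose a general nonsingular point $y\in X$. Then $y\notin S_0$, the function $t$ is regular at $y$ with $dt(y)\neq0$, and $-dK_X$ separates $h$-jets at $y$. Choose local parameters $y_1,\dots,y_n$ at $y$ with $y_n=t-t(y)$. Order the exponents first by $u_n$, then by $|u|$, and then lexicographically. Let $v'$ be the resulting valuation and $P'$ the corresponding body of $-K_X$.

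For $i<n$, a section of $-dK_X$ congruent to $y_i^h$ modulo $\fm_y^{h+1}$ has value $he_i$. By Step 1, $s_0$ and $s_0y_n^{h-n}$ are sections of $-K_X$, with values $0$ and $(h-n)e_n$. Moreover,
\[h-n=(n-1)(d-1)+1>n+1>h/d\geq n-1+\delta.\]
So $P'$ contains $(n-1+\delta)\Sigma$, and its volume is $M(n,\delta)$. By Proposition \ref{prop:bound}, $P'$ is $P_1$ or $P_d$ up to a permutation of the coordinates. It contains $(h-n)e_n$, so the displayed inequalities leave only the possibility $P'=P_d$.

By Theorem \ref{thm:body}, some section of $-K_X$ has value $he_n$ under $v'$. By the choice of the order, this section is divisible by $y_n^h$ at $y$. Its divisor is therefore $hA+G$, where $A$ is the prime divisor defined by $y_n$ near $y$ and $G\geq0$. Since $\eps(-K_X,y)\geq h/d$, inequality \eqref{eq:deg} gives
\[(-K_X)^{n-1}\cdot hA\geq h\,(h/d)^{n-1}=V_n(d)=(-K_X)^n.\]
Hence $(-K_X)^{n-1}\cdot G\leq0$, and $G=0$ because $-K_X$ is ample.

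{\bf Step 3.} \emph{The ring $\bigoplus_{m\geq0}H^0(mA)$ is a polynomial ring with weights $1,1,d,\dots,d$.}

With respect to $v'$, we have $\Delta(mA)=\frac mhP_d=\{u\in\bR^n_{\geq0}:\langle\nu,u\rangle\leq m\}$ for $m\geq1$. Let $u$ be a lattice point of this set. Since $|\nu|=h-1$, the point $u+\one$ is interior to $\Delta(mA-K_X)=\Delta((m+h)A)$. By Proposition \ref{prop:key}, $u\in v'(mA)$. Thus
\[\Gamma(A)=\{(u,m)\in\bN^{n+1}:\langle\nu,u\rangle\leq m\}.\]
This is the free commutative monoid on $(0,1),(e_1,\nu_1),\dots,(e_n,\nu_n)$. Choose $n+1$ sections realizing these generators. In each degree $m$, the monomials in these sections have distinct values and exhaust $v'(mA)$, so they form a basis of $H^0(mA)$. This proves Step 3.

Finally, $A$ is $\bQ$-Cartier and ample by Step 2. Therefore
\[X\cong\Proj\bigoplus_{m\geq0}H^0(mA)\cong\bP(1,1,d,\dots,d).\qedhere\]
\end{proof}

\end{document}
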